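\documentclass[leqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\numberwithin{equation}{section}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\arsinh}{arsinh}
\DeclareMathOperator{\artanh}{artanh}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\def\a{\alpha}
\def\s{\sigma}
\def\g{\gamma}
\def\e{\varepsilon}

\begin{document}

\title[Uniformly sharp estimates for potential operators]
{Uniformly sharp estimates for potential operators associated with
multi-dimensional Laguerre and Dunkl-Laguerre expansions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider negative powers of Laguerre operators and of the Dunkl harmonic oscillator in any
dimension. The Laguerre potential kernels are determined, with the exact exponential factor, up to
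constants independent of the type parameter $\a\in(-1,\infty)^d$. For expansions of convolution
type we also determine the $L^p-L^q$ norms of the potential operators, up to constants independent
of $p$, $q$, the dimension and $\a$ (kept away from $-1$ when $d\ge2$). The same formula for the
norm holds for the Dunkl oscillator, uniformly over all reflection groups and non-negative
multiplicities.
\end{abstract}

\maketitle

\section{Introduction}

The Hardy-Littlewood-Sobolev theorem has counterparts for many operators arising from orthogonal
expansions. For the harmonic oscillator $\mathcal H=-\Delta+|x|^2$, $L^p-L^q$ bounds for
$\mathcal H^{-\s}$ are due to Bongioanni and Torrea \cite{BoTo}. Nowak and Stempak showed that
their range of exponents is optimal \cite{NoSt2}. They also proved such bounds for Laguerre and
Dunkl-Laguerre expansions of type $\a\in[-1/2,\infty)^d$, see \cite{NoSt1}.

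The work closest to ours is the later paper \cite{NoSt3} by the same authors, which treats $d=1$
and a fixed $\a>-1$. Its first main result is a qualitatively sharp estimate of the potential
kernel. For large arguments both the upper and the lower bound contain a factor
$\exp(-c|x^2-y^2|)$, with different unspecified values of $c$, so their ratio is unbounded.
The second main result lists the pairs $(p,q)$ for which the $L^p-L^q$ norm of the potential
operator is finite. The dependence on $\a$, $p$ and $q$ is not quantified.

Some information about this dependence is available elsewhere. Ciaurri and Roncal \cite{CiRo}
needed control in $\a$ for vector-valued inequalities, and proved upper bounds for the kernels
with such control. Kucharski \cite{Ku} obtained dimension-free bounds for a class of operators
that includes $|x|^{2\s}\mathcal H^{-\s}$. For the Euclidean Riesz potential, Lieb \cite{Li}
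computed the norm when $q=p'$.

Here we sharpen both results of \cite{NoSt3} and extend them to every dimension.
\begin{itemize}
\item Theorem \ref{thm:ker} bounds the Laguerre potential kernel above and below by one and the
same expression. The constants depend only on $d$ and $\s$, while $\a$ runs over all of
$(-1,\infty)^d$. Theorem \ref{thm:dker} is its Dunkl-Laguerre version.
\item Theorem \ref{thm:norm} gives the $L^p-L^q$ norm, for all $1\le p,q\le\infty$, up to
constants depending only on $\s$ and a lower bound for the $\a_i$. The lower bound is not needed
when $d=1$, and cannot be dispensed with when $d=2$. Theorem \ref{thm:dnorm} covers the Dunkl
oscillator for an arbitrary reflection group.
\end{itemize}
A very special case is
$$
\|\mathcal H^{-\s}\|_{L^p(\R^d)\to L^p(\R^d)}\simeq\Big(\sqrt d+\frac{d}{\sqrt{pp'}}\Big)^{-\s},
\qquad d\ge1,\quad 1\le p\le\infty .
$$
We do not track the dependence on $\s$, and for expansions of Hermite type we treat only the
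kernels.

The kernel estimates come from Olver's uniform approximation of Bessel functions \cite{Ol} and
Laplace's method. The norm estimates are independent of them and use the heat semigroup, in the
tradition of Varopoulos \cite{Va}. Section \ref{sec:prel} describes the settings and contains the
statements. The kernels are treated in Section \ref{sec:ker} and the norms in
Section \ref{sec:norm}.

By $X\lesssim Y$ we mean $X\le CY$, and $X\simeq Y$ stands for $X\lesssim Y\lesssim X$. The
parameters on which such constants, and generic positive constants $c,C$, may depend are specified
in each statement. Conjugate exponents are marked with a prime, and $\wedge$ denotes the minimum.
Non-negative expressions may be infinite, with $1/0=\infty$ and $\infty^0=1$.

\section{Preliminaries and statement of results}\label{sec:prel}

The facts about Laguerre and Dunkl-Laguerre expansions recalled below can be found in
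\cite{NoSt1,NoSt3}. Throughout, $\s>0$.

\subsection{Laguerre function setting of convolution type}
Let $\a\in(-1,\infty)^d$. Equip $\R^d_+=(0,\infty)^d$ with the measure
$d\mu_\a=\prod_ix_i^{2\a_i+1}dx$, and put
$$
\nu=\sum_{i=1}^d(\a_i+1),\qquad \nu_*=\sum_{i=1}^d\max\{\a_i+1,-\a_i\},\qquad
c_\a=\int e^{-|x|^2/2}d\mu_\a=\prod_{i=1}^d2^{\a_i}\Gamma(\a_i+1).
$$
The Laguerre functions of convolution type diagonalize a self-adjoint extension of
$L_\a=-\Delta-\sum_i(2\a_i+1)x_i^{-1}\partial_i+|x|^2$, whose lowest eigenvalue is $2\nu$.
The heat kernel is
$$
G_t^\a(x,y)=(\sinh2t)^{-d}\exp\Big(-\frac{|x|^2+|y|^2}{2}\coth2t\Big)
\prod_{i=1}^d(x_iy_i)^{-\a_i}I_{\a_i}\Big(\frac{x_iy_i}{\sinh2t}\Big).
$$
The potential operator $I^{\a,\s}$ is the integral operator on $(\R_+^d,\mu_\a)$ with the kernel
$$
K^{\a,\s}(x,y)=\frac1{\Gamma(\s)}\int_0^\infty G_t^\a(x,y)\,t^{\s-1}dt .
$$

For $x,y\in\R^d_+$ we abbreviate
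$$
r=|x-y|,\quad R=|x+y|,\quad a=\frac{|x|^2+|y|^2}2,\quad b_i=x_iy_i,\quad b=\sum_ib_i,
\quad B=2+R+b.
$$
Thus $r^2=2(a-b)$ and $R^2=2(a+b)\simeq a$. Large components of $\a$ affect the exponential decay
of the kernel. To single them out, fix $M\ge3(\s+d)$, let $\kappa_i=\a_i$ if $\a_i>M$ and
$\kappa_i=0$ otherwise, and put $\kappa=\sum_i\kappa_i$. Define the amplitude $A=\prod_iA_i$ and
the phase $\phi$ by
\begin{align*}
A_i(\tau)&=\tau^{-1/2}\begin{cases}
(\tau+b_i)^{-\a_i-1/2}\min\{1,\a_i+1+b_i^2/\tau^2\},&\a_i\le M,\\
b_i^{-\a_i}(\a_i\tau+b_i)^{-1/2},&\a_i>M,\end{cases}\\
\phi(\tau)&=a\sqrt{1+\tau^{-2}}-\sum_i\Big(\sqrt{\kappa_i^2+b_i^2/\tau^2}
-\kappa_i\arsinh\frac{\kappa_i\tau}{b_i}\Big),
\end{align*}
and let $\rho=\inf_{\tau>0}\phi(\tau)$. Finally, set
\begin{gather*}
\Lambda=rR+\sum_i\frac{\kappa_ir}{r+\sqrt{b_i}},\qquad
\frac1T=1+R^2+\sum_i\frac{\kappa_i^2}{b_i},\\
\frac1{\tau_*}=\frac b{rR}+\frac{\sqrt{1+\kappa}}R+\sum_i\frac{\kappa_i}{r(r+\sqrt{b_i})},\qquad
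Z=\chi_{\{\nu<1/2\}}\,e^{-a}\prod_i(\a_i+1)\int_{\log B}^\infty t^{\s-1}e^{-\nu t}dt .
\end{gather*}

\begin{thm}\label{thm:ker}
The following estimates hold for all $\a\in(-1,\infty)^d$ and $x,y\in\R_+^d$, with constants
depending only on $d$, $\s$ and $M$.
\begin{itemize}
\item[(i)] If $\Lambda\le1$, then
$$
K^{\a,\s}(x,y)\simeq\int_{r^2}^{4T}\tau^{\s-1}A(\tau)\,d\tau+Z .
$$
\item[(ii)] If $\Lambda>1$, then
$$
K^{\a,\s}(x,y)\simeq\frac{\tau_*^{3/2}\log^{\s-1}(1+\tau_*)}{r\sqrt{1+\tau_*}}\,
A(\tau_*)\,e^{-\rho}+Z .
$$
\end{itemize}
The term $Z$ may be omitted if the constants are allowed to depend on a lower bound for $\nu$.
\end{thm}

The choice $M=3(\s+d)$ gives constants depending only on $d$ and $\s$. The integral in (i) is
elementary, since $A$ is comparable with a piecewise power function. For fixed $\a$, and in
dimension one, the theorem takes a simpler form.

\begin{cor}\label{cor:ker}
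In {\rm(a)} and {\rm(b)} the constants depend on $\a$ and $\s$, and in {\rm(c)} only on $\s$.
\begin{itemize}
\item[(a)] For any $d$, the estimates {\rm(i)} and {\rm(ii)} hold with $Z=0$, $\Lambda=rR$,
$T=1/(1+R^2)$ and
$$
\rho=\frac{|x-y|\,|x+y|}2,\qquad \tau_*=\frac{rR}{b+r},\qquad
A(\tau)=\tau^{-d/2}\prod_i(\tau+x_iy_i)^{-\a_i-1/2}.
$$
\item[(b)] If $d=1$ and $|x^2-y^2|>1$, then
$$
K^{\a,\s}(x,y)\simeq\big[(1+x)(1+y)\big]^{-\a-1}\Big|\log\frac{1+x}{1+y}\Big|^{\s-1}
\exp\Big(-\frac{|x^2-y^2|}2\Big).
$$
\item[(c)] If $d=1$, $\a>M=3(\s+1)$ and $\Lambda>1$, then
$$
K^{\a,\s}(x,y)\simeq\frac{(xy)^{-\a}}{\sqrt{(\a+x^2)(\a+y^2)}}
\Big|\log\frac{\a+x^2}{\a+y^2}\Big|^{\s-1}
\exp\bigg(-\Big|\int_x^y\sqrt{z^2+\a^2/z^2}\,dz\Big|\bigg).
$$
\end{itemize}
\end{cor}

Items (a) and (b) refine \cite[Theorem 2.1]{NoSt3}. The correct constant in the exponent there is
thus $1/2$, and a logarithmic factor is present unless $\s=1$.

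We turn to the norms. For $1\le p,q\le\infty$ put
$$
\g=\frac1p-\frac1q,\qquad\theta=\nu\g,\qquad\e=\s-\theta,\qquad P=\min\{p'q,\,1+\nu\}.
$$
When $-\s<\theta\le\s$, let
$$
\mathcal B=\begin{cases}
\displaystyle\frac1{1-\g+\e}\Big(1+\frac1{\e+\nu/p'}\Big)^{1/q}
\Big(1+\frac1{\e+\nu/q}\Big)^{1/p'},&p\le q,\\[3mm]
(\s+\theta)^{\g},&p>q.\end{cases}
$$

\begin{thm}\label{thm:norm}
Let $d\ge1$, $\a_0>-1$, $\a\in[\a_0,\infty)^d$ and $1\le p,q\le\infty$. If
\begin{equation}\label{range}
-\frac\s\nu<\frac1p-\frac1q\le\frac{\s}{\nu_*},
\end{equation}
then
\begin{equation}\label{norm}
\|I^{\a,\s}\|_{L^p(d\mu_\a)\to L^q(d\mu_\a)}\simeq
c_\a^{-\g}\,\nu^{-\s}P^{(\s+\theta)/2}\,\mathcal B .
\end{equation}
The constants depend only on $\s$ and $\a_0$, and only on $\s$ if $d=1$. If \eqref{range} fails,
the norm is infinite.
\end{thm}

Within the range \eqref{range}, $\mathcal B$ is infinite exactly when $\a\in[-1/2,\infty)^d$ and
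$(1/p,1/q)$ equals $(1,1-\s/\nu)$ or $(\s/\nu,0)$. For $d=1$ the resulting criterion of
boundedness is \cite[Theorem 2.2]{NoSt3}. For $\a\in[-1/2,\infty)^d$ its sufficiency is
essentially \cite[Theorem 4.1]{NoSt1}. Components $\a_i<-1/2$ shrink the range \eqref{range}, but
do not change the formula for the norm inside it.

\begin{rem}
For $d=2$ the constants in \eqref{norm} must depend on $\a_0$. Fix $0<\g<\s/2$ and let
$\a=(\a_1,0)$ with $\a_1\to-1$. The right-hand side tends to $0$ because $c_\a\to\infty$. The
left-hand side does not, since $K^{\a,\s}\gtrsim1$ on $[1,2]^2\times[1,2]^2$ by \eqref{bes1} below.
\end{rem}

\subsection{Laguerre function setting of Hermite type}
Here the reference measure is Lebesgue measure and the potential kernel is
$K_H^{\a,\s}(x,y)=K^{\a,\s}(x,y)\prod_i(x_iy_i)^{\a_i+1/2}$. Hence Theorem \ref{thm:ker} and
Corollary \ref{cor:ker} describe it with the same uniformity.

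\subsection{Dunkl-Laguerre and general Dunkl settings}
Let $w_\a$ be the extension of $\mu_\a$ to $\R^d$ that is even in each variable, and write
$\bar x=(|x_1|,\dots,|x_d|)$. The Dunkl-Laguerre heat kernel with respect to $w_\a$ is
\begin{equation}\label{dheat}
G_t^{\a,D}(x,y)=2^{-d}G_t^\a(\bar x,\bar y)\prod_i
\Big(1+\sgn(x_iy_i)\frac{I_{\a_i+1}(u_i)}{I_{\a_i}(u_i)}\Big),\qquad u_i=\frac{|x_iy_i|}{\sinh2t}.
\end{equation}
It defines a potential kernel $K_D^{\a,\s}$ and a potential operator $I_D^{\a,\s}$ as above.
The next result sharpens and extends \cite[Theorem 2.4]{NoSt3}.

\begin{thm}\label{thm:dker}
Let $\a\in(-1,\infty)^d$, and let $x,y\in\R^d$ have non-zero coordinates. Assume that
$\a_i\ge\a_0>-1/2$ whenever $x_iy_i<0$. Then $K_D^{\a,\s}(x,y)$ satisfies the estimates of
Theorem \ref{thm:ker}, with all quantities computed at $\bar x,\bar y$ and with $A(\tau)$
replaced by
$$
A(\tau)\prod_{i:\,x_iy_i<0}\min\big\{1,(\a_i+1)\tau/b_i\big\}.
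$$
The constants depend only on $d$, $\s$, $M$ and $\a_0$.
\end{thm}

Some restriction on $\a$ is needed, because for $d=1$ and $\a<-1/2$ the kernel changes sign
\cite[Proposition 2.5]{NoSt3}.

Now let $\mathcal R$ be any root system in $\R^d$, with a multiplicity function $k\ge0$ and the
Dunkl Laplacian $\Delta_k$. Put
$dw_k=\prod_{\beta\in\mathcal R_+}|\langle\beta,x\rangle|^{2k(\beta)}dx$ and
$c_k=\int e^{-|x|^2/2}dw_k$. Let $I_k^\s$ be the potential operator of $-\Delta_k+|x|^2$.

\begin{thm}\label{thm:dnorm}
Let $d\ge1$ and $1\le p,q\le\infty$.
\begin{itemize}
\item[(a)] The conclusions of Theorem \ref{thm:norm} hold for
$I_k^\s\colon L^p(dw_k)\to L^q(dw_k)$, with $c_k$ in place of $c_\a$ and
$\nu=\nu_*=d/2+\sum_{\beta\in\mathcal R_+}k(\beta)$. The constants depend only on $\s$.
\item[(b)] For $\a\in[\a_0,\infty)^d$ with $\a_0>-1$, they hold for
$I_D^{\a,\s}\colon L^p(dw_\a)\to L^q(dw_\a)$, with constants depending on $\s$, $\a_0$ and $d$.
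\end{itemize}
\end{thm}

Item (a) includes $\mathcal H^{-\s}$, as well as $I_D^{\a,\s}$ for $\a\in[-1/2,\infty)^d$.

\section{Estimates of the potential kernels}\label{sec:ker}

In this section constants may depend on $d$, $\s$ and $M$. We write $n=\s+d$, so that $M\ge3n>3$.
The main step is a uniform Laplace estimate for the phase $\phi$.

\begin{lem}\label{lem:lap}
Let $N$ be a positive continuous function such that, for some $c_0,C_0>0$,
\begin{equation}\label{reg}
C_0^{-1}\Big(\frac w\tau\Big)^{C_0}\le\frac{N(\tau)}{N(w)}\le
C_0\Big(\frac w\tau\Big)^{c_0}\Big(\frac{\tau\wedge B}{w\wedge B}\Big)^n,\qquad0<w\le\tau .
\end{equation}
Then, with constants depending also on $c_0$ and $C_0$,
$$
\int_0^\infty N(\tau)e^{-\phi(\tau)}\frac{d\tau}\tau\simeq
\begin{cases}\displaystyle\int_{r^2}^{4T}N(\tau)\frac{d\tau}\tau,&\Lambda\le1,\\[3mm]
r^{-1}\sqrt{\tau_*(1+\tau_*)}\,N(\tau_*)\,e^{-\rho},&\Lambda>1.\end{cases}
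$$
\end{lem}

\begin{proof}
Differentiation gives $\phi'(\tau)=V(\tau)/\tau^2$, where
$$
V(\tau)=\sum_i\sqrt{b_i^2+\kappa_i^2\tau^2}-\frac a{\sqrt{1+\tau^2}},\qquad
V'(\tau)=\frac{a\tau}{(1+\tau^2)^{3/2}}+\sum_i\frac{\kappa_i^2\tau}{\sqrt{b_i^2+\kappa_i^2\tau^2}}.
$$
The function $V$ increases from $V(0)=-r^2/2$ and is eventually positive. So for $r>0$ it has a
unique zero $\tau_0$, and $\rho=\phi(\tau_0)$. If $\kappa=0$, then $\tau_0=rR/(2b)$ and
$\rho=rR/2$. There are three cases.

\noindent\textbf{Case 1: $\Lambda\le1$.}
If $\kappa_i>0$, then $\kappa_i>3$, and so $r\le\sqrt{b_i}/2$. Hence
$r^2/T\le rR+(3\Lambda/2)^2\le13/4$. Thus $(r^2,4T)$ has logarithmic length $\gtrsim1$, and the
integral of $N\,d\tau/\tau$ over this interval dominates $N(T)$ and, if $r>0$, also $N(r^2)$.

We have $\phi(\tau)=r^2/(2\tau)+\Psi(\tau)$, with the increasing function
$$
\Psi(\tau)=\frac{a\tau}{1+\sqrt{1+\tau^2}}
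+\sum_i\int_0^\tau\frac{\kappa_i^2\,dw}{b_i+\sqrt{b_i^2+\kappa_i^2w^2}} .
$$
Since $0\le\Psi(\tau)\le\tau/T$, the interval $(r^2,4T)$ contributes the asserted quantity. By
the first inequality in \eqref{reg}, the interval $(0,r^2)$ contributes $\lesssim N(r^2)$.

For $\tau\le1$, Bernoulli's inequality gives
$$
\Psi(\tau)\ge\frac{a\tau}3+\sum_i\kappa_i\log\Big(1+\frac{\kappa_i\tau}{2b_i}\Big)
\ge\frac{a\tau}3+M\sum_i\log\Big(1+\frac{\kappa_i^2\tau}{2Mb_i}\Big),
$$
so $e^{-\Psi(\tau)}\lesssim(T/\tau)^M$. For $\tau>1$ we get
$e^{-\Psi(\tau)}\lesssim T^M\lesssim(T/B)^n$, because $B\lesssim1/T$. Hence
$e^{-\phi(\tau)}\lesssim(T/(\tau\wedge B))^n$ for $\tau\ge T$. By \eqref{reg}, the interval
$(4T,\infty)$ contributes $\lesssim N(T)$.

\noindent\textbf{Case 2: $\Lambda>1$, and either $\kappa>0$ or $\tau_0\le R$.}
Put $\lambda=V'(\tau_0)$. We first show that
\begin{equation}\label{crit}
\tau_0\simeq\tau_*,\qquad\lambda\simeq\frac{r^2}{\tau_0(1+\tau_0)}\gtrsim1 .
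\end{equation}
Let $\Sigma$ denote the sum over $i$ in the definition of $1/\tau_*$. Then
$\Sigma\gtrsim\kappa/R^2$.

Suppose that $\tau_0\le1$. From the formula for $V'$,
$$
r^2=2\int_0^{\tau_0}V'\simeq\lambda\tau_0\simeq
R^2\tau_0^2+\sum_i\min\{\kappa_i\tau_0,\kappa_i^2\tau_0^2/b_i\}.
$$
Each summand on the right is $\lesssim r^2$, and one of them is $\gtrsim r^2$. Therefore
$1/\tau_0\simeq R/r+\Sigma=\Lambda/r^2$ and $\lambda\simeq\Lambda>1$. As $\kappa>1$ or $R>1$, we
have $(1+\kappa)/R^2\lesssim1+\Sigma$, whence $1/\tau_*\lesssim R/r+\Sigma$. Conversely,
$V(1)\ge0$ gives $R^2\lesssim b+\kappa$, so $1\lesssim1/\tau_*$. Since $R/r\le1+4b/(rR)$, we get
$R/r+\Sigma\lesssim1/\tau_*$.

Suppose that $\tau_0>1$. The equation $V(\tau_0)=0$ gives $b\le a/\sqrt2$, so $r\simeq R$. It also
gives $R^2\simeq b\tau_0+\kappa\tau_0^2$, that is, $1/\tau_0\simeq b/R^2+\sqrt\kappa/R$. Hence
$\Sigma\simeq\kappa/R^2\lesssim1/\tau_0$, and by the assumption of Case 2 also
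$1/R\lesssim1/\tau_0$. Thus $\tau_0\simeq\tau_*$. The sum in $V'(\tau_0)$ is at most
$\kappa\lesssim R^2/\tau_0^2$, so $\lambda\simeq R^2/\tau_0^2\gtrsim1$. This proves \eqref{crit}.

On $[\tau_0/2,2\tau_0]$ we have $V'\simeq\lambda$, so
$\phi(\tau)-\rho\simeq\lambda(\tau/\tau_0-1)^2$. The contribution of this interval is therefore
comparable with
\begin{equation}\label{main}
\lambda^{-1/2}N(\tau_0)\,e^{-\rho}.
\end{equation}
By \eqref{crit} this is the asserted quantity. It remains to bound the two tails by a multiple of
$e^{-c\lambda}N(\tau_0)e^{-\rho}$.

For $\tau\le\tau_0/2$ we have $-V(\tau)\gtrsim\lambda\tau_0$, so
$\phi(\tau)-\rho\gtrsim\lambda\tau_0/\tau$. With \eqref{reg} this bounds the left tail. For the
right tail we claim that, for a large constant $C_1\ge4$,
\begin{equation}\label{slope}
\tau\phi'(\tau)=V(\tau)/\tau\ge n,\qquad C_1\tau_0\le\tau\le B/C_1 .
\end{equation}
Let first $\tau\le1$ and $w\in[\tau/2,\tau]$. If $\kappa_iw\ge b_i$ for some $i$, then
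$V'(w)\ge M/\sqrt2\ge2n$. Otherwise
$$
V'(w)\ge2^{-3/2}w\Big(a+\sum_i\kappa_i^2/b_i\Big)\ge2^{-3/2}\lambda w/\tau_0\ge2n .
$$
Integrating over $[\tau/2,\tau]$ gives \eqref{slope}. Let now $\tau>1$. Then $B>4$, so $R>1$, and
$$
V(\tau)\ge\frac a{\sqrt{1+\tau_0^2}}-\frac a{\sqrt{1+\tau^2}}\ge\frac a{5\sqrt{1+\tau_0^2}}
\gtrsim b+R\simeq B .
$$
Here we used $V(\tau_0)=0$ and $\tau_0\simeq\tau_*\le R$. Again \eqref{slope} follows.

Since $\phi$ increases on $[\tau_0,\infty)$, \eqref{slope} yields
$$
e^{-\phi(\tau)}\lesssim e^{-\rho-c\lambda}\Big(\frac{\tau_0\wedge B}{\tau\wedge B}\Big)^n,
\qquad\tau\ge2\tau_0 .
$$
With \eqref{reg} this bounds the right tail.

\noindent\textbf{Case 3: $\Lambda>1$, $\kappa=0$ and $\tau_0>R$.}
Now $R>1$, $2b<r$ and $b\le a/\sqrt2$, so $r\simeq R\simeq B\simeq\tau_*$. For $\tau\ge R/2$, and
in particular for $\tau=\tau_0$, we have $|\phi(\tau)-a|\le a/\tau^2+b/\tau\lesssim1$. By
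\eqref{reg}, the interval $(R/2,\infty)$ contributes $\simeq N(R)e^{-\rho}$, which is the asserted
quantity. For $\tau\le R/2$ we have $-V(\tau)\ge V(R)-V(R/2)\gtrsim R$, so
$\phi(\tau)\ge\rho+c(R/\tau-2)$. Hence the rest of the integral is $\lesssim N(R)e^{-\rho}$.
\end{proof}

\subsection{Estimates of the Laguerre potential kernels}
We use two estimates for Bessel functions, both uniform in $z>0$ and $\beta$:
\begin{align}
z^{-\beta}I_\beta(z)&\simeq\min\{1,\beta+1+z^2\}(1+z)^{-\beta-1/2}e^z,&&-1<\beta\le M,\label{bes1}\\
I_\beta(z)&\simeq(\beta+z)^{-1/2}\exp\Big(\sqrt{\beta^2+z^2}-\beta\arsinh\frac\beta z\Big),
&&\beta\ge1.\label{bes2}
\end{align}
For $z\le1$, \eqref{bes1} follows from the power series. For $z\ge1$ it follows from positivity
and the large argument asymptotics, which are uniform in $\beta\in[-1,M]$. Olver
\cite[Chapter 10, \S7]{Ol} proved that $\sqrt{2\pi}(\beta^2+z^2)^{1/4}I_\beta(z)$, divided by the
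exponential in \eqref{bes2}, tends to $1$ uniformly in $z>0$ as $\beta\to\infty$. For bounded
$\beta\ge1$, \eqref{bes2} is equivalent to \eqref{bes1}.

\begin{proof}[Proof of Theorem \ref{thm:ker}]
Let $\tau=\sinh2t$. By \eqref{bes1} and \eqref{bes2},
\begin{equation}\label{heat}
G_t^\a(x,y)\simeq A(\tau)e^{-\phi(\tau)}.
\end{equation}
Since $t\simeq\log(1+\tau)$ and $dt\simeq d\tau/(1+\tau)$, we obtain
$$
K^{\a,\s}(x,y)\simeq\int_0^\infty L(\tau)A(\tau)e^{-\phi(\tau)}\frac{d\tau}\tau,\qquad
L(\tau)=\frac{\tau\log^{\s-1}(1+\tau)}{1+\tau}.
$$
Here $L(\tau)\simeq\tau^\s$ for $\tau\le1$, and $L$ behaves like a power of the logarithm for
$\tau\ge1$. So $N=LA$ satisfies \eqref{reg} as soon as
\begin{equation}\label{regA}
\Big(\frac w\tau\Big)^C\lesssim\frac{A(\tau)}{A(w)}\lesssim
\Big(\frac w\tau\Big)^c\Big(\frac{\tau\wedge B}{w\wedge B}\Big)^d,\qquad0<w\le\tau .
\end{equation}
We have $-M-3\le\tau A_i'/A_i\le-\min\{1/2,\a_i+1\}$. Hence \eqref{regA} holds with
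$c=\min\{1/2,\nu\}$, even without its last factor. Lemma \ref{lem:lap} now gives the theorem for
$\nu\ge1/2$, as well as its final assertion.

Let $\nu<1/2$, so that all $\a_i<-1/2$ and $\kappa=0$. Considering $\tau<b_i$ and $\tau\ge b_i$
separately, we find
$$
A_i(\tau)\simeq(\a_i+1)\tau^{-\a_i-1}+A_i^\sharp(\tau),\qquad
A_i^\sharp(\tau)=\tau^{-1/2}(\tau+b_i)^{-\a_i-1/2}\min\{1,b_i^2/\tau^2\},
$$
and $\tau^{1/4}A_i^\sharp(\tau)$ is decreasing. Multiplying out gives
$A\simeq\Pi\tau^{-\nu}+A^\sharp$, where $\Pi=\prod_i(\a_i+1)$ and $A^\sharp$ satisfies
\eqref{regA} with $c=1/4$. The function
$\widetilde A=A^\sharp+\Pi\tau^{-\nu}(\tau\wedge B)/\tau$ satisfies \eqref{regA} with $c=1/4$ too,
and
$$
A(\tau)\simeq\widetilde A(\tau)+\Pi\tau^{-\nu}\chi_{\{\tau>B\}} .
$$
Apply Lemma \ref{lem:lap} to $L\widetilde A$. This produces the first terms in (i) and (ii),
because $\widetilde A\simeq A$ on $(0,2B]$ and $4T,\tau_*\le2B$. The remaining summand
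contributes $\simeq Z$, because $|\phi(\tau)-a|\lesssim1$ for $\tau>B$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:ker}]
For (a), take $M\ge\max_i\a_i$. In (b), let $x<y$, so that $y>1$. Then $b+r\simeq(1+x)y$, and hence
$$
\tau_*\simeq\frac{y-x}{1+x},\qquad1+\tau_*\simeq\frac{1+y}{1+x},\qquad
\tau_*+b\simeq(1+x)(1+y).
$$
Inserting this in (a) gives (b).

In (c), write $x^2=\a\sinh u$ and $y^2=\a\sinh v$ with $u<v$, and put $m=(v+u)/2$, $w=(v-u)/2$.
Then $a=\a\sinh m\cosh w$ and $b^2+\a^2\sinh^2w=\a^2\sinh^2m$. It follows that $\tau_0=\sinh w$ and
\begin{gather*}
\lambda=\frac{\a\sinh w\cosh u\cosh v}{\sinh m\cosh^2w},\qquad
N(\tau_0)\simeq\frac{(xy)^{-\a}\,w^{\s-1}\tanh w}{\sqrt{\a\sinh w\sinh m}},\\
\rho=\a\sinh m\sinh w+\a\artanh\frac{\sinh w}{\sinh m}
=\frac\a2\Big[\cosh\xi+\log\tanh\frac\xi2\Big]_{\xi=u}^{\xi=v}
=\int_x^y\sqrt{z^2+\frac{\a^2}{z^2}}\,dz .
\end{gather*}
Now use \eqref{main}, together with $\a\cosh u\simeq\a+x^2$, $\a\cosh v\simeq\a+y^2$ and
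$w=\frac12\int_{x^2}^{y^2}(\a^2+z^2)^{-1/2}dz\simeq\log\frac{\a+y^2}{\a+x^2}$.
\end{proof}

\subsection{Estimates of the Dunkl potential kernel}
As in \cite{NoSt3}, the cancellation in \eqref{dheat} is handled by N{\aa}sell's inequalities
\cite[Theorem 2]{Na}:
\begin{equation}\label{nas}
\frac{\beta+1/2}{\beta+1/2+u}<1-\frac{I_{\beta+1}(u)}{I_\beta(u)}
<\frac{2(\beta+1)}{2(\beta+1)+u},\qquad\beta>-1/2,\quad u>0 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:dker}]
For $x_iy_i<0$, \eqref{nas} shows that the $i$th factor in \eqref{dheat} is comparable with
$\min\{1,\tau/\beta_i\}$, where $\beta_i=b_i/(\a_i+1)\le2B$. The ratio of the values of this
function at $\tau$ and at $w\le\tau$ lies between $1$ and $2(\tau\wedge B)/(w\wedge B)$. If such an
index exists, then $\nu>1/2$, so the modified amplitude satisfies \eqref{regA} with $c=1/2$.

For $x_iy_i>0$ the $i$th factor lies between $1$ and $2$ when $\a_i>-1/2$, by \eqref{nas}. When
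$\a_i\le-1/2$, \eqref{bes1} shows that it lies between $1$ and $C(\a_i+1)^{-1/2}$. Lemma
\ref{lem:lap} now applies as in the proof of Theorem \ref{thm:ker}, and gives the theorem in the
following precise sense.
\end{proof}

\begin{rem}\label{rem:dker}
If some $\a_i<-1/2$, the constants in Theorem \ref{thm:dker} depend in addition on a lower bound
for $\min_i(\a_i+1)$. For $\a\in[-1/2,\infty)^d$ they depend only on $d$, $\s$, $M$ and $\a_0$.
\end{rem}

\section{$L^p-L^q$ estimates}\label{sec:norm}

Theorems \ref{thm:norm} and \ref{thm:dnorm}\,(a) are proved together. Let $\mu$ be $\mu_\a/c_\a$ or
$w_k/c_k$. All norms and kernels now refer to $\mu$, which removes the factor $c_\a^{-\g}$ from
\eqref{norm}. Let $S_t$ be the heat semigroup and $I$ the potential operator. Until
Section \ref{ssec:end}, constants depend only on $\s$ and $\a_0$, with $\a_0=-1/2$ in the Dunkl
case. Thus $\nu\gtrsim1$, and $h:=\nu_*-\nu$ satisfies $0\le h\le d\lesssim\nu$.

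Put $t_0=\sqrt P/\nu$ and $D=t_0^\s P^{\theta/2}=\nu^{-\s}P^{(\s+\theta)/2}$. The goal is
$\|I\|_{p\to q}\simeq D\mathcal B$. Both sides are invariant under $(p,q)\mapsto(q',p')$. The
numbers $1/(p'q)$, $1/(pp')$ and $1/(pq')$ differ by at most $|\g|$, so
\begin{equation}\label{P}
\frac1P\simeq\frac1{pp'}+\frac1\nu\simeq\frac1{pq'}+\frac1\nu\qquad\text{if }|\theta|\le2\s .
\end{equation}
In particular, $P\simeq p'\wedge\nu$ if moreover $p\le2$.

\subsection{Estimates of the heat semigroup}
With $\tau=\sinh2t$ and $a=(|x|^2+|y|^2)/2$, the kernel of $S_t$ is
$$
H_t(x,y)=e^{-a\tanh t}\,W_\tau(x,y),\qquad
W_\tau(x,y)=\tau^{-\nu}e^{-a/\tau}\mathcal E(x/\tau,y).
$$
In the Laguerre case $\mathcal E(x,y)=\prod_i{}_0F_1(\a_i+1;x_i^2y_i^2/4)$. In the Dunkl case
$\mathcal E$ is the Dunkl kernel, which satisfies $\mathcal E(x,y)\le e^{|x||y|}$. In both cases
$\|S_t\|_{2\to2}=e^{-2\nu t}$, the function $\mathcal E$ is positive and symmetric,
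$\mathcal E(\xi x,y)=\mathcal E(x,\xi y)$, and
$$
\int\mathcal E(x,y)e^{-\xi|y|^2/2}d\mu(y)=\xi^{-\nu}e^{|x|^2/(2\xi)},\qquad\xi>0 .
$$
For the Dunkl case see R\"osler \cite{Ro1,Ro2}. In the Laguerre case the last formula follows by
termwise integration. Consequently $\int W_\tau(x,y)\,d\mu(y)=1$ and, for $\xi,\eta\ge0$,
\begin{align}
S_t1(x)&=(\cosh2t)^{-\nu}e^{-\frac12|x|^2\tanh2t},\label{one}\\
\big\langle S_te^{-\xi|\cdot|^2/2},e^{-\eta|\cdot|^2/2}\big\rangle
&=\big[(\xi+\eta)\cosh2t+(1+\xi\eta)\sinh2t\big]^{-\nu}.\label{gauss}
\end{align}
By \eqref{one} and symmetry, for every $p$,
\begin{equation}\label{cosh}
\|S_t\|_{p\to p}\le(\cosh2t)^{-\nu}\lesssim e^{-c\sqrt\nu\,t}.
\end{equation}

\begin{lem}\label{lem:sup}
We have
$$
W_\tau(x,y)\le C^\nu\tau^{-\nu}\Big(1+\frac{|x|^2}{\nu\tau}\Big)^{h/2},\qquad
\|S_t\|_{1\to\infty}\le C^\nu e^{-2\nu t}\Big(1+\frac1t\Big)^{\nu_*}.
$$
\end{lem}

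\begin{proof}
The first bound is clear in the Dunkl case. In the Laguerre case put $h_i=\max\{0,-2\a_i-1\}<1$,
so that $h=\sum_ih_i$, and let $z=x_iy_i/\tau$. The $i$th factor of $\mathcal E(x/\tau,y)$ is at
most $\cosh z$ if $\a_i\ge-1/2$. Otherwise it is at most $C(1+z)^{h_i/2}e^z$, by \eqref{bes1}.
Moreover,
$$
1+z\le2\Big(1+\frac{x_i^2}\tau\Big)e^{(x_i-y_i)^2/(2\tau)},\qquad
1+\frac{x_i^2}\tau\le\Big(1+\frac{|x|^2}{\nu\tau}\Big)e^{\nu x_i^2/|x|^2}.
$$
Multiplying over $i$ gives the first bound.

For the second, let $\zeta=\nu^{-1}|x|^2\tanh t$. As $\tau\tanh t\ge t^2$, we have
$1+|x|^2/(\nu\tau)\le(1+1/t)^2(1+\zeta)$. It remains to note that
$(1+\zeta)^{h/2}e^{-\nu\zeta/2}\le C^\nu$ and $1/\tau\le2e^{-2t}(1+1/t)$.
\end{proof}

The next proof combines H\"older's inequality for kernels (compare the convexity principle of
\cite{NoSt1}) with a standard use of complex time, as in \cite[Section 2.2]{Da}.

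\begin{lem}\label{lem:semi}
If $p\le q$ and $\nu_*\g\le2\s$, then
$$
\|S_t\|_{p\to q}\lesssim P^{\theta/2}(t_0/t)^{\nu_*\g}e^{-ct/t_0},\qquad t>0 .
$$
\end{lem}

\begin{proof}
By duality assume $q\le p'$, so that $p\le2$. Let $\lambda=1/p'+1/q'=2/p'+\g\le1$. If $\lambda=0$,
use \eqref{cosh}. Otherwise define $u$ and $\omega$ by $\sinh u=\lambda^{-1/2}\sinh t$ and
$\omega=\sinh2u/\sinh2t$. Then $\omega\tanh u=\lambda^{-1}\tanh t$, and hence
$$
H_t(x,y)=\big[\omega^\nu H_u(\sqrt\omega x,\sqrt\omega y)\big]^\lambda\,W_\tau(x,y)^{1-\lambda}.
$$
Let $p_0=\lambda q'$ and $\g_0=1/p_0-1/p_0'=\g/\lambda$. Then
$(1/p,1/q)=\lambda(1/p_0,1/p_0')+(1-\lambda)(1,1)$, and $W_\tau$ is a contraction on $L^1$.
H\"older's inequality and the homogeneity of $\mu$ give
$$
\|S_t\|_{p\to q}\le\omega^\theta\|S_u\|_{p_0\to p_0'}^\lambda .
$$

If $\g=0$, the right-hand side is $e^{-2\nu\lambda u}$. Apply this to $t/j$, take the $j$th power
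and let $j\to\infty$. The result is $\|S_t\|_{p\to p}\le e^{-2\nu\sqrt\lambda\,t}$. Together with
\eqref{cosh}, this proves the lemma for $p=q$.

Let $\g>0$. For real $\xi$ the operator $S_{i\xi}$ is unitary on $L^2$, so
$\|S_{v+i\xi}\|_{1\to\infty}\le\|S_{v/2}\|_{1\to2}^2=\|S_v\|_{1\to\infty}$. Stein's interpolation
theorem gives $\|S_u\|_{p_0\to p_0'}\le\|S_{u/\g_0}\|_{1\to\infty}^{\g_0}$. By Lemma \ref{lem:sup},
$$
\|S_t\|_{p\to q}\lesssim\omega^\theta e^{-2\nu\lambda u}\Big(1+\frac\g{\lambda u}\Big)^{\nu_*\g}.
$$
Since $\omega\le\lambda^{-1/2}e^u$ and $\theta\le\nu\lambda$,
$$
\omega^\theta e^{-2\nu\lambda u}\le\lambda^{-\theta/2}
\le\min\{p',\nu/\theta\}^{\theta/2}\lesssim P^{\theta/2}.
$$
Also $u\gtrsim1\wedge(t/\sqrt\lambda)$ and
$\g/\sqrt\lambda\le\min\{\g\sqrt{p'},\sqrt\g\}\lesssim t_0$, so $\g/(\lambda u)\lesssim1+t_0/t$.
This settles $t\le t_0$. For $t>t_0$ use
$\|S_t\|_{p\to q}\le\|S_{t_0}\|_{p\to q}\|S_{t-t_0}\|_{p\to p}$.
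\end{proof}

\subsection{Upper bounds for the potential operator}
We use two consequences of duality and the Riesz-Thorin theorem. If an operator $U$ has a
symmetric non-negative kernel, then
\begin{equation}\label{schur}
\|U\|_{p\to q}\le\|U\|_{1/\g\to\infty}\quad(\g>0),\qquad
\|U\|_{p\to q}\le\|U1\|_{1/|\g|}\quad(\g\le0).
\end{equation}

\begin{lem}\label{lem:up}
If \eqref{range} holds, then $\|I\|_{p\to q}\lesssim D\mathcal B$.
\end{lem}

\begin{proof}
\textbf{Case 1: $0\le\nu_*\g\le\s/2$.} Integrate the bound of Lemma \ref{lem:semi} against
$t^{\s-1}dt$, and note that $\mathcal B\gtrsim1$.

\noindent\textbf{Case 2: $\g<0$.}
Let $\Omega=\{|x|^2\le1/t_0\}$ and $Y(x)=1/t_0+|x|^2$. Split $I=I_0+I_\infty$, where
$I_0=\chi_\Omega I\chi_\Omega$. Case 1 and \eqref{P} give $\|I\|_{p\to p}\lesssim t_0^\s$. By
H\"older's inequality, $\|I_0\|_{p\to q}\lesssim\|Y^{-\s}\|_{1/|\g|}$. Outside
$\Omega\times\Omega$ we have $a\ge Y(x)/4$, so
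$$
I_\infty1(x)\lesssim\int_0^\infty\min\big\{(\cosh2t)^{-\nu},e^{-\frac14Y(x)\tanh t}\big\}
t^{\s-1}dt\lesssim Y(x)^{-\s},
$$
where the minimum is estimated by the geometric mean. By \eqref{schur}, $I_\infty$ obeys the same
bound as $I_0$. With $\beta=\s/|\g|>\nu$,
$$
\int Y^{-\beta}d\mu=2^{-\nu}t_0^{\beta-\nu}\frac{\Gamma(\beta-\nu)}{\Gamma(\beta)}
\le\frac\beta{\beta-\nu}\,\frac{t_0^{\beta-\nu}}{\Gamma(\nu+1)}
\le\frac\s{\s+\theta}\,t_0^{\beta-\nu}\Big(\frac e\nu\Big)^\nu .
$$
The first inequality uses $\Gamma(\beta-\nu+1)\Gamma(\nu+1)\le\Gamma(\beta+1)$. Raising to the
power $|\g|$ gives
$\|Y^{-\s}\|_{1/|\g|}\lesssim(\s+\theta)^\g t_0^{\s+\theta}\nu^\theta=D\mathcal B$.

In the remaining cases $\s/2<\nu_*\g\le\s$. By duality we assume $q\le p'$, and we write
$1/s=1-\g=1/p'+1/q$.

\noindent\textbf{Case 3: $\nu/p'\le\e$.}
We may suppose $\e>0$, since otherwise $\mathcal B=\infty$. Now $P\simeq\nu$ and
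$D\simeq\nu^{-\e/2}$. By \eqref{schur} it suffices to bound $IF(x)$, where $F\ge0$ and
$\|F\|_{1/\g}=1$. Let $t_x=1/(\sqrt\nu+|x|^2)$.

From \eqref{one} and \eqref{cosh} we get $S_{t/2}1(x)\lesssim t_x/t$. Lemma \ref{lem:semi} gives
$\|S_{t/2}F\|_\infty\lesssim\nu^{-\e/2}t^{-\s}$. Hence
$\int_{t_x}^\infty S_tF(x)\,t^{\s-1}dt\lesssim D$.

For $t\le t_x$ we have $1+|x|^2/(\nu\tau)\le2/(\nu tt_x)$, so Lemma \ref{lem:sup} gives
$$
H_t(x,y)\le C^\nu t^{-\nu-h/2}(\nu t_x)^{-h/2}=:1/m(t).
$$
Let $F^{**}(m)$ be the mean over $(0,m)$ of the decreasing rearrangement of $F$. Since
$H_t(x,\cdot)$ has mass at most $1$, we get $S_tF(x)\le F^{**}(m(t))$. The function
$J(t)=m(t)^\g F^{**}(m(t))$ is at most $1$ by H\"older's inequality. By Hardy's inequality its
norm in $L^{1/\g}(dt/t)$ is $\lesssim s$. Put $\delta=\s-(\nu+h/2)\g$. Then $\delta\ge\e/2$,
because $\nu_*\g\le\s$. As $t_x\le\nu^{-1/2}$,
$$
t^\s m(t)^{-\g}\simeq(t/t_x)^\delta\,t_x^{\s-\nu_*\g}\,\nu^{-h\g/2}
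\le(t/t_x)^\delta\,\nu^{-\e/2}.
$$
The two bounds for $J$ now give
$$
\int_0^{t_x}S_tF(x)\,t^{\s-1}dt\lesssim D\min\{\e^{-1},s\,\e^{-1/s}\}
\lesssim D\,\frac{\e^{-1/q}\e^{-1/p'}}{1-\g+\e}\lesssim D\mathcal B .
$$
In the last step we used $\e\simeq\e+\nu/p'$ and $\e^{-1/p'}\le\max\{1,\e^{-\e/\nu}\}\lesssim1$.

\noindent\textbf{Case 4: $\e<\nu/p'$.}
Now $1<p<q<\infty$. Either $\g\le1/2$ or $\nu\le2\s$, and in both cases $\e\lesssim1-\g$. Also
$1+p'/\nu\gtrsim1+p'\g=p'/q'$. Therefore
\begin{equation}\label{B4}
\mathcal B\gtrsim s\,(p'/q')^{1/q}.
\end{equation}

We first test $I$ on sets $E,F$ of measures $0<u\le v<\infty$. Let $\ell=1+\log(v/u)$,
$Q=\ell\wedge\nu$ and $\g_1=\min\{1,2\s/\nu_*\}$. Define $p_1\le2$ and $q_1$ by
$$
1/p_1'=(1-\g_1)/(2\ell),\qquad1/q_1=1/p_1-\g_1 .
$$
Either $\g_1\le1/2$ or $\nu\simeq1$. So, by \eqref{P}, the values of $P$ for the pairs $(p_1,p_1)$
and $(p_1,q_1)$ are comparable with $Q$. Moreover $(v/u)^{1/p_1'}\le2$. Applying
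Lemma \ref{lem:semi} to both pairs, with $t=\zeta\sqrt Q/\nu$, we get
$$
\langle S_t\chi_E,\chi_F\rangle\lesssim
u\,e^{-c\zeta}\min\big\{1,(vQ^{\nu/2}\zeta^{-\nu_*})^{\g_1}\big\}.
$$
Since $\zeta^\s e^{-c\zeta}\lesssim\zeta^{\nu_*\g}$, integration yields
$$
\langle I\chi_E,\chi_F\rangle\lesssim\nu^{-\s}Q^{(\s+\theta)/2}uv^\g
\Big(\frac1{\nu_*\g}+\frac1{\nu_*(\g_1-\g)}\Big)
\lesssim s\,\nu^{-\s}Q^{(\s+\theta)/2}\,uv^\g .
$$
Put $\beta=1/(2p')\le1/(2q)$. Then $Q^{(\s+\theta)/2}(u/v)^\beta\lesssim P^{(\s+\theta)/2}$ and
$$
uv^\g=u^{1/p}v^{1/q'}(u/v)^{1/p'}=v^{1/p}u^{1/q'}(u/v)^{1/q}.
$$
As $I$ is symmetric, we conclude that for $u=\mu(E)$ and $v=\mu(F)$ in either order,
\begin{equation}\label{sets}
\langle I\chi_E,\chi_F\rangle\lesssim sD\,u^{1/p}v^{1/q'}\min\{u/v,v/u\}^\beta .
\end{equation}

We pass to functions by a layer cake argument, in the manner of \cite[Section 4.3]{LiLo}. Let
$f,g\ge0$ and $\|f\|_p=\|g\|_{q'}=1$. The functions $\varphi(\xi)=e^\xi\mu\{f^p>e^\xi\}$ and
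$\psi(\eta)=e^\eta\mu\{g^{q'}>e^\eta\}$ have integral $1$ over $\R$. By \eqref{sets},
$$
\langle If,g\rangle\lesssim\frac{sD}{pq'}\sum_\pm\iint_{\pm(\xi-\eta)>0}
\varphi(\xi)^{1/p\pm\beta}\,\psi(\eta)^{1/q'\mp\beta}\,e^{-\beta|\xi-\eta|}\,d\xi\,d\eta .
$$
The exponents of $\varphi$ and $\psi$ lie in $(0,1)$ and add up to $1+\g$. By Young's inequality
each double integral is at most $(s\beta)^{-1/s}\lesssim(p')^{1/q}$. Hence
$\langle If,g\rangle\lesssim sD(p'/q')^{1/q}$, and \eqref{B4} finishes the proof.
\end{proof}

\subsection{Lower bounds for the potential operator}

\begin{lem}\label{lem:low}
If \eqref{range} holds, then $\|I\|_{p\to q}\gtrsim D\mathcal B$. Otherwise
$\|I\|_{p\to q}=\infty$.
\end{lem}

\begin{proof}
For $j\in\mathbb Z$ let $z_j=2^j\sqrt P$ and
$$
f_j(x)=z_j^{\nu/p}e^{-z_j|x|^2/(2p)},\qquad g_j(x)=z_j^{\nu/q'}e^{-z_j|x|^2/(2q')}.
$$
Then $\|f_j\|_p=\|g_j\|_{q'}=1$, and by \eqref{gauss}
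$$
\langle S_tf_i,g_l\rangle=z_i^{-\nu/p'}z_l^{-\nu/q}
\Big[\Big(\frac1{pz_l}+\frac1{q'z_i}\Big)\cosh2t
+\Big(\frac1{z_iz_l}+\frac1{pq'}\Big)\sinh2t\Big]^{-\nu}.
$$
Let $i,l\ge j$ and $t\le2^{-|j|}t_0$, so that $t^2\lesssim1/\nu$. If $|\theta|\le\s$, then by
\eqref{P} the bracket is at most
$$
\frac1{z_j}\Big[(1+\g)\cosh2t+\Big(\frac1{z_j}+\frac{z_j}{pq'}\Big)\sinh2t\Big]
\le\frac{1+C/\nu}{z_j}.
$$
Integrating over $\Delta_j=(2^{-|j|-1}t_0,2^{-|j|}t_0)$ gives
\begin{equation}\label{block}
\int_{\Delta_j}\langle S_tf_i,g_l\rangle\,t^{\s-1}dt\gtrsim
D\,2^{j\theta-|j|\s}\,2^{-(i-j)\nu/p'}\,2^{-(l-j)\nu/q},\qquad i,l\ge j .
\end{equation}
For $|\theta|>\s$ this remains true with a constant independent of $i,j,l$. Taking $i=l=j$ and
letting $j\to\pm\infty$ then shows that $I$ is unbounded.

Let $-\s\le\theta<0$, and let $n$ be a positive integer with $n\le1+1/(\s+\theta)$. Take
$f=\max_{-n<j\le0}f_j$ and $g=\max_{-n<j\le0}g_j$. Then $\|f\|_p\|g\|_{q'}\le n^{1+\g}$. Summing
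\eqref{block} over the disjoint intervals $\Delta_j$ gives $\langle If,g\rangle\gtrsim nD$. So
$\|I\|_{p\to q}\gtrsim Dn^{-\g}$. This proves the lower bound for $\theta>-\s$, and unboundedness
for $\theta=-\s$.

Let $0\le\theta\le\s$, and assume by duality that $q\le p'$. Let $m\le n$ be positive integers with
$$
m\le1+\frac1{\e+\nu/q},\qquad n\le1+\frac1{\e+\nu/p'} .
$$
Put $J=\lfloor n/m\rfloor$, $f=f_{n-1}$ and $g=\max\{g_{m-1},g_{2m-1},\dots,g_{Jm-1}\}$. Then
$\|g\|_{q'}\le J^{1/q'}$. For each $0\le j<Jm$, one of the indices $l$ occurring in $g$ satisfies
$0\le l-j\le m-1$. With this $l$ and $i=n-1$, the right-hand side of \eqref{block} is
$\gtrsim D$. Hence
$$
\|I\|_{p\to q}\gtrsim D\,mJ^{1/q}\gtrsim D\,m\,n^{1/q},
$$
where we used $(1+1/(\e+\nu/q))^{1/q}\lesssim1$. The same bound shows that the last factor of
$\mathcal B$ is $\lesssim1$. The first factor of $\mathcal B$ is $\lesssim1+1/(\e+\nu/q)$, because
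either $\g\le1/2$, or $\nu\le2\s$ and $\nu/q\lesssim1-\g$. Taking the supremum over $m$ and $n$
gives $\|I\|_{p\to q}\gtrsim D\mathcal B$, also when $\mathcal B=\infty$.

It remains to prove unboundedness in the Laguerre case when $\nu_*\g>\s$. Here constants may
depend on $\a$, and we use a product version of a test function from \cite{NoSt3}. For small $t$
let $E=\prod_iE_i$, where $E_i=(\sqrt t,2\sqrt t)$ if $\a_i\ge-1/2$, and
$E_i=(t^{-1/2},t^{-1/2}+\sqrt t)$ otherwise. Then $\mu(E)\simeq t^{\nu_*}$. By \eqref{heat} with
$M\ge\max_i\a_i$, we have $H_v\gtrsim t^{-\nu_*}$ on $E\times E$ for $t<v<2t$. Thus
$I\chi_E\gtrsim t^\s$ on $E$, and $\|I\|_{p\to q}\gtrsim t^{\s-\nu_*\g}\to\infty$ as $t\to0$.
\end{proof}

\subsection{Completion of the proofs}\label{ssec:end}

\begin{proof}[Proof of Theorem \ref{thm:norm}]
Lemmas \ref{lem:up} and \ref{lem:low} give everything except the independence of $\a_0$ for $d=1$.
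So let $d=1$ and $\nu=\a+1\le\min\{1/4,\s/2\}$, and assume \eqref{range}. Constants now depend only
on $\s$. Here $P\simeq\mathcal B\simeq1$, and we must show that $\|I\|_{p\to q}\simeq\nu^{-\s}$.

The lower bound follows by testing on $e^{-x^2/2}$. This is an eigenfunction of $I$ with
eigenvalue $(2\nu)^{-\s}$, and all its $L^p(d\mu)$ norms are $\simeq1$. For $\g\le0$ the upper
bound follows from \eqref{schur}, since
$\|S_t1\|_{1/|\g|}\le(\cosh2t)^{-\nu}(\coth2t)^{\s/2}$ by \eqref{one}.

Let $0<\g\le\g_1:=\s/(1-\nu)$ and $Y=1+x^2$. By \eqref{bes1}, with $z=xy/\tau$,
$$
\mathcal E(x/\tau,y)\simeq\min\{1/\nu,1+z^2/\nu\}(1+z)^{1/2-\nu}e^z .
$$
For $t\le1$ we bound $1+z$ as in Lemma \ref{lem:sup}, and for $t>1$ we use $z\le a/\tau$. This gives
$$
H_t(x,y)\lesssim\begin{cases}\nu^{-1}t^{-1/2}Y^{1/2-\nu}e^{-ctY},&t\le1,\\
e^{-2\nu t}(1+\nu^{-1}e^{-4t}),&t>1,\end{cases}\qquad
S_t1(x)\lesssim\begin{cases}e^{-ctY},&t\le1,\\e^{-2\nu t},&t>1.\end{cases}
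$$
If $F\ge0$ and $\|F\|_{1/\g}=1$, then $S_tF(x)\le(S_t1(x))^{1-\g}\sup_yH_t(x,y)^\g$. Since
$\s-\g/2\ge\s/3$, we obtain
$$
IF(x)\lesssim\nu^{-\g}Y^{\g(1-\nu)-\s}
+\int_1^\infty\big(e^{-2\nu t}+\nu^{-\g_1}e^{-4\s t}\big)t^{\s-1}dt
\lesssim\nu^{-\g_1}\simeq\nu^{-\s}.
$$
By \eqref{schur} this is the required upper bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dnorm}]
Item (a) is contained in Lemmas \ref{lem:up} and \ref{lem:low}. For (b) we argue as in
\cite[Section 4.3]{NoSt3}. By \eqref{bes1} and \eqref{nas}, $I_{\beta+1}\lesssim I_\beta$ uniformly
in $\beta\ge\a_0$. So \eqref{dheat} gives
$|K_D^{\a,\s}(x,y)|\lesssim K^{\a,\s}(\bar x,\bar y)$, while $K_D^{\a,\s}\ge2^{-d}K^{\a,\s}$ on
$\R_+^d\times\R_+^d$. Splitting $\R^d$ into orthants shows that $I_D^{\a,\s}$ and $I^{\a,\s}$ have
comparable norms, and Theorem \ref{thm:norm} applies.
\end{proof}

\begin{thebibliography}{99}

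\bibitem{BoTo} B.~Bongioanni, J.L.~Torrea,
\emph{Sobolev spaces associated to the harmonic oscillator},
Proc.\ Indian Acad.\ Sci.\ Math.\ Sci.\ 116 (2006), 337--360.

\bibitem{CiRo} \'O.~Ciaurri, L.~Roncal,
\emph{Vector-valued extensions for fractional integrals of Laguerre expansions},
\texttt{arXiv:1212.4715}.

\bibitem{Da} E.B.~Davies, \emph{Heat kernels and spectral theory},
Cambridge University Press, Cambridge, 1989.

\bibitem{Ku} M.~Kucharski,
\emph{Dimension-free estimates for positivity-preserving Riesz transforms related to Schr\"odinger
operators with certain potentials}, \texttt{arXiv:2405.01415}.

\bibitem{Li} E.H.~Lieb,
\emph{Sharp constants in the Hardy-Littlewood-Sobolev and related inequalities},
Ann.\ of Math.\ 118 (1983), 349--374.

\bibitem{LiLo} E.H.~Lieb, M.~Loss, \emph{Analysis}, 2nd ed.,
Amer.\ Math.\ Soc., Providence, 2001.

\bibitem{Na} I.~N{\aa}sell, \emph{Rational bounds for ratios of modified Bessel functions},
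SIAM J.\ Math.\ Anal.\ 9 (1978), 1--11.

\bibitem{NoSt1} A.~Nowak, K.~Stempak, \emph{Negative powers of Laguerre operators},
Canad.\ J.\ Math.\ 64 (2012), 183--216.

\bibitem{NoSt2} A.~Nowak, K.~Stempak,
\emph{Sharp estimates of the potential kernel for the harmonic oscillator with applications},
Nagoya Math.\ J.\ 212 (2013), 1--17.

\bibitem{NoSt3} A.~Nowak, K.~Stempak,
\emph{Sharp estimates for potential operators associated with Laguerre and Dunkl-Laguerre
expansions}, \texttt{arXiv:1402.2522}.

\bibitem{Ol} F.W.J.~Olver, \emph{Asymptotics and special functions},
Academic Press, New York, 1974.

\bibitem{Ro1} M.~R\"osler,
\emph{Generalized Hermite polynomials and the heat equation for Dunkl operators},
Comm.\ Math.\ Phys.\ 192 (1998), 519--542.

\bibitem{Ro2} M.~R\"osler, \emph{Positivity of Dunkl's intertwining operator},
Duke Math.\ J.\ 98 (1999), 445--463.

\bibitem{Va} N.Th.~Varopoulos, \emph{Hardy-Littlewood theory for semigroups},
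J.\ Funct.\ Anal.\ 63 (1985), 240--260.

\end{thebibliography}
\end{document}
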